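\documentclass[10pt,a4paper,fleqn]{article}

\usepackage[paper=a4paper,left=25mm,right=25mm,top=25mm,bottom=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\de}{\mathrm{\,d}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Copulas farthest from independence: \\ a short proof by exchangeability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confirming a conjecture of Catalano and Lavenant, Ansari showed that every bivariate copula has squared quadratic Wasserstein distance at most \(\frac1{10}\) from the independence copula, and that equality holds exactly for the two Fr\'echet--Hoeffding copulas. We give an elementary proof of both assertions. The cost of Ansari's coupling is determined by the probability that one of three observations is their median. On an event of probability \(\frac7{10}\), symmetry shows that this happens one time in three. This yields the sharp bound, and the complementary event yields the equality cases. The argument needs no stochastic orders and no inequality for Lipschitz functions.
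\end{abstract}

\section{Introduction}\label{sec:intro}

The Wasserstein distance between a joint law and the product of its marginals becomes a dependence coefficient with range \([0,1]\) once its largest possible value is known; see \cite{Mordant-Segers,Catalano-Lavenant}. For two uniform marginals and the quadratic Euclidean cost, Catalano and Lavenant \cite[Remark~3]{Catalano-Lavenant} conjectured that this value is attained on the two diagonals of the unit square. Schrott \cite{Schrott} established the Gaussian analogue by means of Gaussian isoperimetry. Shortly afterwards, Ansari \cite{Ansari} proved the conjecture itself and showed that there are no other maximizers.

In this note we reprove Ansari's result, stated as Theorem~\ref{thm:main} below. We use his transport coupling, but obtain the bound on its cost, as well as the equality cases, by looking at the relative order of five independent uniform random variables.

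\subsection{Main result}

A bivariate copula \(C\) is the distribution function of a pair \((X,Y)\) whose components are uniform on \((0,1)\); we then write \((X,Y)\sim C\). The independence copula \(\Pi\) corresponds to independent components, and the Fr\'echet--Hoeffding copulas \(M\) and \(W\) correspond to \(Y=X\) and \(Y=1-X\). The quantity of interest is
\[
  \cW_2^2(C,\Pi):=\inf\bigl\{\E[(U-X)^2+(V-Y)^2] \colon (X,Y)\sim C,\ (U,V)\sim\Pi\bigr\}.
\]

\begin{theorem}[Maximal distance from independence; {\cite[Theorem~1.1]{Ansari}}]\label{thm:main}
All bivariate copulas \(C\) satisfy
\[
  \cW_2^2(C,\Pi)\le\frac1{10},
\]
and equality holds exactly for \(C=M\) and \(C=W\). In particular, \(\max_C\cW_2(C,\Pi)=1/\sqrt{10}\).
\end{theorem}

\begin{remark}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item
The only earlier proof known to us is the one in \cite{Ansari}. We take from it the computation for the diagonal (Proposition~\ref{prop:diag}) and the law of the coupling (Lemma~\ref{lem:coupling}); both are proved again here. The main work in \cite{Ansari} lies in bounding the cost of the coupling. This is done with decreasing rearrangements of Lipschitz functions, the Hardy--Littlewood--P\'olya theorem, the conditional convex order of Ansari and Fuchs \cite{Ansari-Fuchs}, and the supermodular order. The equality cases are then traced back through these comparisons and through a smoothing operator. Lemmas~\ref{lem:cost}, \ref{lem:exch} and~\ref{lem:equality} replace all of these steps. Ansari's route also gives a supermodular comparison of the couplings, which Theorem~\ref{thm:main} does not require and which we do not recover.
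\item
Two of our devices are familiar from other settings. Expressing a distance of Cram\'er--von Mises type through the ordering of a few observations goes back at least to Lehmann \cite{Lehmann}. Lemma~\ref{lem:cost} is an identity of this kind, and is essentially the representation of Chatterjee's rank correlation \cite{Chatterjee} by two conditionally independent copies. Formula \eqref{eq:S} is the standard simultaneous coupling of shifted uniform laws; see, e.g., Wilson \cite{Wilson}. It serves as a pathwise substitute for the Lipschitz estimate in \cite[Section~4]{Ansari}. The new ingredients are the symmetry argument in Lemma~\ref{lem:exch} and the analysis of its remainder in Lemma~\ref{lem:equality}.
\end{enumerate}
\end{remark}

\subsection{Sketch of the proof}

The coupling \((U,V,X,Y)\) satisfies \(\E[(U-X)^2]=\frac1{20}\) for every \(C\), so only the second coordinate matters. We realize \(Y\) as the value at time \(U\) of a process \(u\mapsto Y(u)\) that is constant apart from one jump at a uniform time. Take three independent copies of this process. Observe the first two at time \(U\) and the third at an independent uniform time \(U'\). If \(D\) is the event that the third observation is the median, then
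\[
  \E[(V-Y)^2]=\frac16-\frac12\,\PP(D).
\]
With probability \(\frac7{10}\), at most one copy jumps between \(U\) and \(U'\). In that case the three observations can be read off at a common time, and by exchangeability the third is the median one time in three. Thus \(\PP(D)\ge\frac7{30}\), which is exactly the required bound \(\E[(V-Y)^2]\le\frac1{20}\). Equality means that \(D\) does not occur when two or more copies jump between \(U\) and \(U'\), and this forces \(Y\) to be monotone in \(X\).

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes conventions, and Section~\ref{sec:diag} computes the distance from \(\Pi\) to \(M\) and \(W\). The coupling is built in Section~\ref{sec:coupling}, and its cost is evaluated in Section~\ref{sec:median}. Section~\ref{sec:main} treats the equality cases and completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

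Unless another interval is named, a \emph{uniform} random variable takes values in \((0,1)\) and is uniformly distributed there. The word \emph{between} always means strictly between, in either order.

We use two standard facts. First, if a random variable \(T\) has a continuous distribution function \(H\), then \(H(T)\) is uniform. Second, for every copula \(C\) there is a Borel function \(Q\colon(0,1)^2\to[0,1]\), namely the conditional quantile function of the second component given the first, such that
\begin{align}\label{eq:Q}
  \bigl(X,Q(X,\Lambda)\bigr)\sim C\qquad\text{whenever \(X\) and \(\Lambda\) are independent and uniform.}
\end{align}

We denote by \(F\) the distribution function of the sum of two independent uniform random variables. It has a positive density on \((0,2)\) and satisfies \(F(s)=1-F(2-s)=s^2/2\) for \(s\in[0,1]\).

\section{The distance from independence to the diagonal}\label{sec:diag}

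The following computation is taken from \cite[Section~3]{Ansari}.

\begin{proposition}[Cost of the diagonal]\label{prop:diag}
Let \(U,R\) be independent and uniform, and let \(X=F(U+R)\). Then
\[
  \E[(U-X)^2]=\frac1{20}
  \qquad\text{and}\qquad
  \cW_2^2(M,\Pi)=\cW_2^2(W,\Pi)=\frac1{10}.
\]
\end{proposition}

\begin{proof}
Put \(S=U+R\). Moving \((U,R)\) to \((T,T)\), with \(T\) uniform, costs \(\frac43-2\E[ST]\). We have
\[
  \E[ST]=\int_0^2\!\!\int_0^1\PP(S>s,\,T>t)\de t\de s
  \le\int_0^2\!\!\int_0^1\min\{1-F(s),\,1-t\}\de t\de s,
\]
with equality for \(T=F(S)=X\). Integration by parts gives
\[
  \E[SX]=\int_0^2 sF(s)\de F(s)=1-\frac12\int_0^2F(s)^2\de s
  =1-\frac12\int_0^1\Bigl(1-s^2+\frac{s^4}2\Bigr)\de s=\frac{37}{60}.
\]
The minimal cost is therefore \(\frac43-\frac{37}{30}=\frac1{10}\). As \(X\) is symmetric in \(U\) and \(R\), each coordinate contributes half of it. The isometry \((x,y)\mapsto(x,1-y)\) preserves \(\Pi\) and exchanges \(M\) and \(W\), which gives the value for \(W\).
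\end{proof}

\section{Construction of the coupling from a one-jump process}\label{sec:coupling}

Fix a copula \(C\) and a function \(Q\) as in \eqref{eq:Q}. Let \(U,Z,\Lambda\) be independent and uniform. For \(u\in(0,1)\), set
\begin{align}\label{eq:S}
  S(u):=Z+\1_{\{Z<u\}},\qquad Y(u):=Q\bigl(F(S(u)),\Lambda\bigr).
\end{align}
The process \(Y(\cdot)\) can change its value only at time \(Z\):
\begin{align}\label{eq:jump}
  Y(u)=
  \begin{cases}
    A:=Q(F(Z),\Lambda), & u\le Z,\\
    B:=Q(F(Z+1),\Lambda), & u>Z.
  \end{cases}
\end{align}
Let \(H_u\) be the distribution function of \(Y(u)\), and define
\[
  X:=F(S(U)),\qquad Y:=Y(U),\qquad V:=H_U(Y).
\]

\begin{lemma}[Admissibility of the coupling]\label{lem:coupling}
Every \(H_u\) is continuous, and
\[
  (X,Y)\sim C,\qquad (U,V)\sim\Pi,\qquad \E[(U-X)^2]=\frac1{20}.
\]
\end{lemma}

\begin{proof}
The map \(z\mapsto z+\1_{\{z<u\}}\) fixes \([u,1)\) and shifts \((0,u)\) to \((1,u+1)\), so \(S(u)\) is uniform on \((u,u+1)\). Hence \(R:=S(U)-U\) is uniform and independent of \(U\). It follows that \(X=F(U+R)\) is uniform, and Proposition~\ref{prop:diag} gives \(\E[(U-X)^2]=\frac1{20}\). Since \(X\) is independent of \(\Lambda\), \eqref{eq:Q} gives \((X,Y)\sim C\).

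The law of \((S(u),\Lambda)\) is absolutely continuous with respect to that of \((S(U),\Lambda)\), because the latter has a positive density on \((0,2)\times(0,1)\). So the law of \(Y(u)\) is absolutely continuous with respect to the uniform law of \(Y\), and \(H_u\) is continuous. Consequently \(H_u(Y(u))\) is uniform for every \(u\). As \(U\) is independent of the process \(Y(\cdot)\), the variable \(V\) is uniform conditionally on \(U\), that is, \((U,V)\sim\Pi\).
\end{proof}

\section{The median of three observations}\label{sec:median}

Let \(U,U',Z_1,\Lambda_1,Z_2,\Lambda_2,\dots\) be independent and uniform, where \((Z_1,\Lambda_1)=(Z,\Lambda)\). Define \(S_i(\cdot)\), \(Y_i(\cdot)\), \(A_i\) and \(B_i\) from the pair \((Z_i,\Lambda_i)\) by \eqref{eq:S} and \eqref{eq:jump}. Consider the events
\[
  D(u,u'):=\bigl\{Y_3(u')\text{ lies between }Y_1(u)\text{ and }Y_2(u)\bigr\},
  \qquad D:=D(U,U').
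\]
Ties can be ignored. Indeed, an atom of \(A\) or \(B\) would be an atom of \(Y\), since both cases in \eqref{eq:jump} have positive probability for \(u=U\), given \((Z,\Lambda)\). So, almost surely, different copies of the process share no value, and \(U,U',Z_1,Z_2,\dots\) are distinct.

\begin{lemma}[Transport cost as a median probability]\label{lem:cost}
We have \(\E[(V-Y)^2]=\frac16-\frac12\PP(D)\).
\end{lemma}

\begin{proof}
Given \((U,Z_1,\Lambda_1)\), the events \(\{Y_2(U)<Y\}\) and \(\{Y_3(U')<Y\}\) are independent, with probabilities \(V\) and \(Y\), respectively. Hence \(Y=Y_1(U)\) is the median of \(Y_1(U),Y_2(U),Y_3(U')\) with probability
\[
  \E[V(1-Y)+Y(1-V)]=1-2\E[VY]=\frac13+\E[(V-Y)^2],
\]
where we used that \(V\) and \(Y\) are uniform. By symmetry, \(Y_2(U)\) is the median with the same probability. These two probabilities and \(\PP(D)\) add up to \(1\).
\end{proof}

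The next lemma is the central step. Let \(N\) be the number of jump times \(Z_1,Z_2,Z_3\) that lie between \(U\) and \(U'\).

\begin{lemma}[Exchangeability]\label{lem:exch}
For every copula \(C\), we have \(\PP(D,\,N\le1)=\frac7{30}\).
\end{lemma}

\begin{proof}
Split \(\{N\le1\}\) into the event \(G\) on which \(Z_3\) does not lie between \(U\) and \(U'\), and the event \(G'\) on which it does. By \eqref{eq:jump}, we have \(Y_3(U')=Y_3(U)\) on \(G\). On \(G'\), neither \(Z_1\) nor \(Z_2\) lies between \(U\) and \(U'\), so \(Y_i(U)=Y_i(U')\) for \(i=1,2\). Therefore
\[
  \PP(D,\,N\le1)
  =\PP\bigl(D(U,U)\cap G\bigr)+\PP\bigl(D(U',U')\cap G'\bigr)
  =\PP\bigl(D(U,U),\,N\le1\bigr),
\]
where the second equality follows by interchanging \(U\) and \(U'\), which leaves \(G'\) unchanged. Exactly one of \(Y_1(U),Y_2(U),Y_3(U)\) is their median, and permuting the three copies leaves \(N\) unchanged. So the last probability equals \(\frac13\PP(N\le1)\).

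The ranks of \(U\) and \(U'\) among \(U,U',Z_1,Z_2,Z_3\) form a uniformly distributed two-element subset of \(\{1,\dots,5\}\). Of the ten such subsets, four give \(N=0\) and three give \(N=1\). Hence \(\PP(N\le1)=\frac7{10}\).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The equality cases are determined by the part of \(D\) that Lemma~\ref{lem:exch} leaves out.

\begin{lemma}[Vanishing remainder]\label{lem:equality}
If \(\PP(D,\,N\ge2)=0\), then \(C\in\{M,W\}\).
\end{lemma}

\begin{proof}
Each of the following four events implies \(N\ge2\). On each of them, therefore, the last entry of the observed triple is almost surely not its median.
\begin{center}
\begin{tabular}{cll}
\toprule
 & event & \(\bigl(Y_1(U),Y_2(U),Y_3(U')\bigr)\)\\
\midrule
(a) & \(U<Z_i<U'\) for \(i=1,2,3\) & \((A_1,A_2,B_3)\)\\
(b) & \(U'<Z_i<U\) for \(i=1,2,3\) & \((B_1,B_2,A_3)\)\\
(c) & \(U'<Z_1<Z_3<U<Z_2\) & \((B_1,A_2,A_3)\)\\
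(d) & \(Z_2<U<Z_3<Z_1<U'\) & \((A_1,B_2,B_3)\)\\
\bottomrule
\end{tabular}
\end{center}

Given all pairs \((Z_i,\Lambda_i)\), the events (a) and (b) have positive probability. So, almost surely, \(B_3\) is not between \(A_1\) and \(A_2\), and \(A_3\) is not between \(B_1\) and \(B_2\). The same holds for any three distinct indices, whence
\[
  \sgn(B_3-A_1)=\sgn(B_3-A_2)=\sgn(B_4-A_2)\qquad\text{almost surely.}
\]
The first and last signs are independent, so they are almost surely constant. Replacing \(Q\) by \(1-Q\) reverses this constant, preserves \(D\) and \(N\), and replaces \(Y\) by \(1-Y\). It thus suffices to prove \(Y=X\) under the assumption that
\begin{align}\label{eq:AB}
  A_i<B_j\qquad\text{almost surely, for all }i\ne j.
\end{align}

By \eqref{eq:AB}, the largest entry in (c) is \(B_1\). As \(A_3\) is not the median, \(A_3<A_2\) almost surely on (c). Given \((Z_2,\Lambda_2,Z_3,\Lambda_3)\), the event (c) has positive probability whenever \(Z_3<Z_2\). Hence \(A_3<A_2\) almost surely on \(\{Z_3<Z_2\}\). In (d), the smallest entry is \(A_1\), and the same reasoning gives \(B_2<B_3\) almost surely on \(\{Z_2<Z_3\}\). By symmetry, for all \(i\ne j\),
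\begin{align}\label{eq:AABB}
  A_i<A_j\quad\text{and}\quad B_i<B_j\qquad\text{almost surely on }\{Z_i<Z_j\}.
\end{align}

At any time \(u\), the point \((S_i(u),Y_i(u))\) is either \((Z_i,A_i)\) or \((Z_i+1,B_i)\). Thus \eqref{eq:AB} and \eqref{eq:AABB} say that the \(Y\)-values of two different copies are ordered in the same way as their \(S\)-values. For the independent copy \((X',Y'):=(F(S_3(U')),Y_3(U'))\) of \((X,Y)\), this means that \(\1_{\{Y'<Y\}}=\1_{\{X'<X\}}\) almost surely. Since \(X'\) and \(Y'\) are uniform, taking conditional expectations given \((X,Y)\) yields \(Y=X\) almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:coupling}, \ref{lem:cost} and~\ref{lem:exch},
\[
  \cW_2^2(C,\Pi)\le\E[(U-X)^2]+\E[(V-Y)^2]
  =\frac1{20}+\frac16-\frac12\,\PP(D)
  =\frac1{10}-\frac12\,\PP(D,\,N\ge2).
\]
This proves the bound. If \(\cW_2^2(C,\Pi)=\frac1{10}\), then \(\PP(D,\,N\ge2)=0\), and Lemma~\ref{lem:equality} gives \(C\in\{M,W\}\). Conversely, both \(M\) and \(W\) attain the bound by Proposition~\ref{prop:diag}.
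\end{proof}

\end{document}
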